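\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}\newtheorem{Rem}[Thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\renewcommand{\phi}{\varphi}
\newcommand{\tphi}{\tilde\varphi}
\newcommand{\tpsi}{\tilde\psi}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Testing sets for holomorphic extension]{Testing sets for holomorphic extension from a convex hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}
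\begin{abstract}
Let $D\subset\subset\C^n$ be strictly convex with $C^\infty$ boundary. We find all the sets $S\subset\bar D$ such that a function on $\partial D$ which extends holomorphically along the stationary discs through $S$ must extend to $D$. For $C^\infty$ functions they are the sets with at least two points. For $C^k$ or $L^1$ functions they are the sets which do not lie in the closure of a proper holomorphic retract. In particular, three points are enough for a generic domain of any dimension.
\newline
MSC: 32V10, 32V25, 32F45, 32A26
\end{abstract}
\maketitle

\section{Stationary discs and testing sets}

A continuous function on the boundary of a smooth bounded domain extends holomorphically if it does so along all complex lines (Stout \cite{S77}), or along those which meet an open subset of the domain (Agranovsky and Semenov \cite{AS91}). In the ball $\B^n$, finitely many pencils of lines are enough. Two pencils test real analytic functions (Agranovsky \cite{A09}), and also $C^\infty$ functions, but not $C^k$ functions (Globevnik \cite{G12a}). Continuous functions are tested by $n+1$ pencils with affinely independent vertices (Baracco \cite{B13}, Globevnik \cite{G12b}). See Kytmanov and Myslivets \cite{KM16} for $n$-circular domains.

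In a general strictly convex domain the role of the lines is played by the stationary discs of Lempert \cite{L81}, which were used for this problem by Baracco, Tumanov and Zampieri \cite{BTZ07}. When both the boundary and the function are real analytic, Baracco \cite{B09} proved an extension principle for $(2n-2)$-parameter families of such discs. He deduced that the discs through two interior points, or through one boundary point, are a testing family. Here we remove both analyticity assumptions and describe all the testing sets of points, interior or not, from $L^1$ to $C^\infty$.

Throughout, $n\ge2$ and $D=\{r<0\}\subset\subset\C^n$ is strictly convex with $C^\infty$ boundary; by this we mean that $r$ is smooth with positive definite real Hessian near $\bar D$. We write $\Delta$ for the unit disc, $\zeta\cdot z=\sum\zeta_jz_j$ and $\nu=(\partial r/\partial z_1,\dots,\partial r/\partial z_n)$. A holomorphic map $\phi:\Delta\to D$, smooth on $\bar\Delta$, with $\phi(\partial\Delta)\subset\partial D$, is \emph{stationary} if there is a holomorphic map $\tphi:\Delta\to\C^n$, smooth on $\bar\Delta$, such that
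$$
\tphi(\sigma)=\sigma p(\sigma)\nu(\phi(\sigma))\quad\text{with }p(\sigma)>0\quad\text{for }|\sigma|=1 .
$$
This dual map is normalized by $\tphi\cdot\phi'=1$. Both $\phi$ and $A=\phi(\Delta)$ are called stationary discs, or just discs. For $z\in\bar D$ the equation $\tphi(\sigma)\cdot(\phi(\sigma)-z)=0$ has a unique solution $\sigma=\tau_\phi(z)\in\bar\Delta$, and $\rho_A=\phi\circ\tau_\phi$ is Lempert's projection onto $A$. A \emph{retract} is the image of a holomorphic map $\rho:D\to D$ with $\rho\circ\rho=\rho$; it is \emph{proper} if it is not $D$. The \emph{pencil} $\V_a$, for $a\in\bar D$, is the $(2n-2)$-parameter family of discs whose closure contains $a$.

\begin{Def}
An integrable Borel function $f$ on $\partial D$ \emph{extends along} a smooth family of discs if $f\circ\phi|_{\partial\Delta}$ is in the Hardy space $H^1$ for almost every disc $\phi$ of the family. It \emph{extends to $D$} if it is the boundary value of a function in $H^1(D)$. A set $S\subset\bar D$ is \emph{testing} for a class of functions if every $f$ in the class which extends along $\V_a$ for each $a\in S$ extends to $D$.
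\end{Def}

For continuous $f$, ``almost every'' is the same as ``every'', and the extensions are continuous up to the boundary. Our main result is the following.

\begin{Thm}\label{main}
Let $D\subset\subset\C^n$ be strictly convex with $C^\infty$ boundary, and let $S\subset\bar D$.
\begin{itemize}
\item[(i)] $S$ is testing for $C^\infty(\partial D)$ if and only if it has at least two points.
\item[(ii)] $S$ is testing for $L^1(\partial D)$ if and only if it is not contained in the closure of a proper retract. The same holds for each class $C^k(\partial D)$, $0\le k<\infty$.
\item[(iii)] If $f\in C^\infty(\partial D)$ extends along $\V_a$ for one point $a\in\partial D$, then $\bar\partial_bf$ vanishes to infinite order at $a$.
\end{itemize}
\end{Thm}

The three parts are proved in Sections 2, 3 and 4. For real analytic $f$ and $\partial D$, (i) and (iii) give back the two statements of \cite{B09} quoted above.

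The method also applies to families which are not pencils. The unparametrized discs form a manifold $\mathcal G$ of dimension $4n-4$. A \emph{closed family} is a compact oriented submanifold $\V\subset\mathcal G$ of dimension $2n-2$, without boundary, such that the projection $\{(A,z):A\in\V,\ z\in\partial A\}\to\partial D$ has nonzero degree. The pencil at an interior point is a closed family of degree one. For real $s$ and $c>0$ we consider the two tangent Euclidean discs
$$
B_c^\pm(s)=\{t\in\C:\ \pm\Re(t-s)\ge c|t-s|^2\}.
$$

\begin{Thm}\label{fam}
Let $\V^-$ and $\V^+$ be closed families. Assume that for some stationary disc $\phi$, some $c>0$ and all $s$ in an open subinterval of $(-1,1)$,
\begin{equation}\label{sep}
\tau_\phi\big(\rho_A(\phi(s))\big)\in B_c^\pm(s)\qquad\text{for all }A\in\V^\pm .
\end{equation}
Then every $f\in C^\infty(\partial D)$ which extends along $\V^-$ and $\V^+$ extends to $D$. The assumption holds whenever $\V^-$ and $\V^+$ are sufficiently $C^2$-close to the pencils at two distinct points of $D$.
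\end{Thm}

This is proved in Section 5. We now use Theorem~\ref{main} (ii) to count points. The retracts of $\B^n$ are its affine slices, so the ball needs $n+1$ points. For $n\ge3$ this is exceptional.

\begin{Cor}\label{count}
{\rm(i)} Let $a,b,c\in\C^n$ be distinct. Among the smooth strictly convex domains which contain these points, those for which $\{a,b,c\}$ is testing for $L^1$ form an open dense set in the $C^\infty$ topology.

{\rm(ii)} If $n\ge3$ and $D$ is not biholomorphic to $\B^n$, then some set of $n$ points of $D$ is testing for $L^1$.
\end{Cor}

\begin{proof}
We use the facts of Lempert's theory listed at the start of Section 2.

(i): Let $D_j\to D$, and let $\rho_j$ be retractions of $D_j$, different from the identity, which fix $a,b,c$. Then $\det\rho_j'(a)=0$, and a subsequence converges to a retraction of $D$ with the same properties. This proves openness.

For density, we first apply a polynomial map close to the identity and fixing $a,b$, so that $c$ is not on the disc through $a$ and $b$. The discs joining $a$ to $b$ and to $c$ then have tangents at $a$ which span a complex $2$-plane $\Pi$. Choose $n$ more discs $\phi_1,\dots,\phi_n$ with $\phi_j(0)=a$ and $\phi_j'(0)\in\Pi$. The $n+2$ boundary circles are disjoint. Choose $\xi_j\in\C^n$ with $\xi_j\cdot\phi_j'(0)=0$ such that the covectors $\tphi_j(0)+\xi_j$ are independent. This is possible because each of them ranges over an affine hyperplane which spans $\C^n$. The covectors $\ell_j=\tphi_j(0)+\epsilon\xi_j$ are then independent for small $\epsilon\neq0$, since their determinant is a nonzero polynomial in $\epsilon$.

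Extend $V_j(z)=z-\phi_j(\tau_{\phi_j}(z))$ smoothly beyond $\bar D$. Let $\chi_j$ be smooth, supported near the $j$-th circle, with $\chi_j(\phi_j(\sigma))=1/(\sigma p_j(\sigma))$ for $|\sigma|=1$. Put
$$
D_\epsilon=\Big\{r+2\epsilon\Re\sum_j\chi_j\,\xi_j\cdot V_j<0\Big\}.
$$
All $n+2$ discs are stationary for $D_\epsilon$, and the new dual map of $\phi_j$ is $\tphi_j+\epsilon(\xi_j-(\xi_j\cdot\phi_j')\tphi_j)$, with value $\ell_j$ at $0$. A retraction $\rho$ of $D_\epsilon$ which fixes $a,b,c$ fixes the first two discs, so $\rho'(a)$ is the identity on $\Pi$. Thus $\ell_j$ and $\ell_j\circ\rho'(a)$ both have norm one for the Kobayashi metric and take the value $1$ at $\phi_j'(0)$. As this metric is smooth, they are equal. Hence $\rho'(a)$ is the identity, and so is $\rho$.

(ii): Suppose that any $n$ points of $D$ lie in a proper retract. Let $a\in D$ and let $H\subset\C^n$ be a linear hyperplane. Take $a$ and one more point on each of $n-1$ discs through $a$ whose tangents span $H$. A proper retract through these points has tangent space $H$ at $a$. By Proposition~\ref{ret} below, an intersection of retracts through $a$ is a retract, whose tangent space is the intersection of the tangent spaces. So every $2$-plane of $T_aD$ is the range of a projection of norm one for the Kobayashi metric. A complex normed space of dimension at least $3$ with this property is a Hilbert space (Bohnenblust \cite{Bo42}). Finally, a complete hyperbolic manifold whose Kobayashi and Carath\'eodory metrics coincide and are smooth and Hermitian is biholomorphic to the ball (Stanton \cite{St83}).
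\end{proof}

\begin{Rem}
The general principle of \cite{B09} uses only discs close to a given one. No such local statement holds for $C^\infty$ functions, which may be supported away from these discs. So Theorem~\ref{fam} is a global counterpart of that principle, and does not contain it.
\end{Rem}

\begin{Rem}
The passage from two points to the whole disc through them (Corollary~\ref{two}) is modelled on Globevnik's result for the ball \cite[Theorem 1.2]{G12b}, and our counterexamples generalize his function $z_2^k/\bar z_2$. In \cite{A09,G12a,G12b} the problem is reduced to one variable by means of the rotations around a line. Lacking these, we use a Toeplitz operator built on the Cauchy--Leray kernel. Other reproducing kernels appear in \cite{A10,KM16}. The lift to the projectivized conormal bundle comes from \cite{BTZ07,B09}.
\end{Rem}

\section{Proof of Theorem~\ref{main} (i)}

We need the following results of Lempert \cite{L81,L84} and Chang, Hu and Lee \cite{CHL88}; see also \cite[Sections 1--3]{BPT09}.
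\begin{itemize}
\item[(L1)] The stationary discs are the complex geodesics of $D$. Two distinct points of $\bar D$ lie on the closure of exactly one of them.
\item[(L2)] For $z\in\bar D$, the only zero $\tau_\phi(z)$ of $\tphi\cdot(\phi-z)$ in $\bar\Delta$ is simple. The function $\tau_\phi$ is holomorphic in $D$ and smooth on $\bar D$. One has $\tau_\phi\circ\phi=\mathrm{id}$, $d\tau_\phi=\tphi$ along $\phi$, and $|\tau_\phi|<1$ off $\phi(\partial\Delta)$.
\item[(L3)] The Kobayashi metric equals the Carath\'eodory metric and is smooth off the zero section. The map $\phi\mapsto(\phi(0),\phi'(0))$ identifies the parametrized discs with its unit sphere bundle, and $\phi(\sigma)$, $\tphi(\sigma)$ are smooth in $(\phi,\sigma)$ for $\sigma\in\bar\Delta$. Let $I_a$ be the closed unit ball of the metric at $a\in D$. Then $\Psi_a(\sigma\phi'(0))=\phi(\sigma)$, where $\phi(0)=a$, defines a homeomorphism $I_a\to\bar D$ which is a diffeomorphism off $0$.
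\item[(L4)] For $a\in\partial D$, the pencil $\V_a$ has a smooth parametrization $\psi_v$, with $v$ in an open ball $\mathcal P\subset\R^{2n-2}$ and $\psi_v(1)=a$. The map $(v,\sigma)\mapsto\psi_v(\sigma)$ is a homeomorphism of $\mathcal P\times(\partial\Delta\setminus\{1\})$ onto $\partial D\setminus\{a\}$.
\end{itemize}
By (L1), a holomorphic self-map of $D$ which fixes two points fixes every point of the disc through them. By (L2) and the Schwarz lemma for $\tau_\phi\circ\psi$, two discs with $\phi(0)=\psi(0)$ satisfy
\begin{equation}\label{schwarz}
|\tphi(0)\cdot\psi'(0)|\le1,\qquad\text{and }\ \tphi(0)\cdot\psi'(0)=1\ \text{ only if }\psi=\phi .
\end{equation}
We assume $0\in D$, and write $\lesssim$ for an inequality up to a constant factor. Strict convexity gives
\begin{equation}\label{conv}
\Re\nu(z)\cdot(z-x)\gtrsim|r(x)|+|z-x|^2,\qquad z\in\partial D,\ x\in\bar D .
\end{equation}

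\subsection*{The moments of $f$}
On $\C^n_z\times\C^n_\zeta$ put $\theta=\zeta\cdot dz$ and $\omega=(2\pi i)^{-n}\theta\wedge(d\theta)^{n-1}$. If $R(z,\zeta)$ is homogeneous of degree $-n$ in $\zeta$, then $R\omega$ is a form on $\C^n\times\mathbb P^{n-1}$. We identify $\partial D$ with $E=\{(z,[\nu(z)]):z\in\partial D\}$ and put
$$
\langle f,R\rangle=\int_EfR\,\omega,\qquad f\in L^1(\partial D).
$$
When $\omega$ is integrated on $\partial D$, it is understood that $\zeta=\nu(z)$.

Let $\V$ be a pencil or a closed family. We parametrize it as $\psi_v$, with $v$ in an open set $\mathcal P\subset\R^{2n-2}$. For a boundary pencil we use (L4). Otherwise we use finitely many disjoint, relatively compact pieces of charts which cover $\V$ up to a null set. The map $(v,\sigma)\mapsto(\psi_v(\sigma),\tpsi_v(\sigma))$ and its $v$-derivatives are holomorphic in $\sigma$. So it pulls $\omega$ back to $J_v(\sigma)\,d\sigma\wedge dv$, with $J_v$ holomorphic in $\Delta$ and smooth on $\bar\Delta$. By a change of variables,
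\begin{equation}\label{fubini}
\langle f,R\rangle=\int_{\mathcal P}dv\int_{\partial\Delta}G_v\,R(\psi_v,\tpsi_v)\,d\sigma ,
\end{equation}
where $G_v$ is $J_v\,(f\circ\psi_v)$ divided by the degree. If $f$ extends along $\V$, then $G_v\in H^1$ for almost all $v$. The norm $\|G_v\|_{L^1}$ is integrable over compact subsets of $\V$. We use \eqref{fubini} for integrable $f$ when $\V$ is a pencil, and for continuous $f$ otherwise.

Let $\mathcal A(D)$ be the algebra of functions holomorphic in $D$ and continuous on $\bar D$. For $g\in\mathcal A(D)$ and $x\in D$ put
$$
T_fg(x)=\big\langle f,\ g(z)\,(\zeta\cdot(z-x))^{-n}\big\rangle .
$$
The Cauchy--Leray formula for convex domains \cite[Chapter IV]{R86} says that $T_1g=g$. For multi-indices $\alpha,\beta$, the moments
$$
m^f_{\alpha,\beta}(x)=\Big\langle f,\ \frac{(z-x)^\alpha\zeta^\beta}{(\zeta\cdot(z-x))^{n+|\beta|}}\Big\rangle
$$
are holomorphic in $x\in D$. Denoting by $e_j$ the standard basis vectors, we have
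\begin{equation}\label{rec}
\partial_jm^f_{\alpha,\beta}=-\alpha_jm^f_{\alpha-e_j,\beta}+(n+|\beta|)m^f_{\alpha,\beta+e_j},
\qquad
\sum_jm^f_{\alpha+e_j,\beta+e_j}=m^f_{\alpha,\beta}.
\end{equation}
We define an increasing sequence of analytic subsets of $D$ by
$$
Y_N(f)=\{x\in D:\ m^f_{\alpha,\beta}(x)=0\text{ whenever }|\alpha|>|\beta|+N\},\qquad N=0,1,2,\dots
$$
Differentiating $T_fg$, we see that $x\in Y_N(f)$ if and only if the orders of vanishing satisfy
\begin{equation}\label{ord}
\ord_xT_fg\ge\ord_xg-N
\end{equation}
for all polynomials $g$. By polynomial approximation, \eqref{ord} then holds for all $g\in\mathcal A(D)$.

\begin{Lem}\label{mom}
Let $f\in L^1(\partial D)$.
\begin{itemize}
\item[(i)] If $f$ extends along $\V_a$ with $a\in D$, then $a\in Y_n(f)$.
\item[(ii)] If $Y_N(f)=D$ for some $N$, then $f$ extends to $D$.
\end{itemize}
\end{Lem}

\begin{proof}
(i): Take $\psi_v(0)=a$. The only zero of $\tpsi_v\cdot(\psi_v-a)$ is a simple one at $0$. So for $|\alpha|>|\beta|+n$ the kernel which defines $m^f_{\alpha,\beta}(a)$ is holomorphic along $(\psi_v,\tpsi_v)$, and the inner integral in \eqref{fubini} vanishes.

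(ii): If $N\ge1$ and $|\alpha|=|\beta|+N$, then \eqref{rec} gives
$$
0=\sum_j\partial_jm^f_{\alpha+e_j,\beta}=-(|\alpha|+n)m^f_{\alpha,\beta}+(n+|\beta|)m^f_{\alpha,\beta}=-Nm^f_{\alpha,\beta}.
$$
Thus $Y_{N-1}(f)=D$, and by induction $Y_0(f)=D$. Applying \eqref{ord} to $g-g(x)$, we get $T_fg=hg$ for all $g\in\mathcal A(D)$, where $h=T_f1$ is holomorphic in $D$.

We show that $f$ is the boundary value of $h$. For $y\in\partial D$, small $\delta>0$ and $x=(1-\delta)y$, put
$$
k_\delta(y,z)=\frac{\delta+\nu(y)\cdot(y-x)}{\delta+\nu(y)\cdot(y-z)}\;\frac1{(\nu(z)\cdot(z-x))^n}.
$$
The first factor is in $\mathcal A(D)$ as a function of $z$, and equals $1$ at $x$. Therefore $\int k_\delta\,\omega=1$ and $\int fk_\delta\,\omega=h(x)$. Let $\varrho(y,z)=|\nu(y)\cdot(y-z)|$ for $y,z\in\partial D$. By \eqref{conv} we have $\varrho(y,z)\gtrsim|y-z|^2$. It follows that $\varrho(y,z)$ and $\varrho(z,y)$ are comparable, and that
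\begin{equation}\label{vol}
\operatorname{area}\{z:\varrho(y,z)<t\}\lesssim t^n,\qquad|\nu(z)\cdot(z-x)|\gtrsim\delta+\varrho(y,z).
\end{equation}
Hence $|k_\delta|\lesssim\delta(\delta+\varrho)^{-n-1}$. So the integrals of $|k_\delta|$ in either variable are uniformly bounded, and $k_\delta\to0$ uniformly away from the diagonal. Thus $k_\delta$ is an approximate identity on $C(\partial D)$ and, by density, on $L^1(\partial D)$. We conclude that $h((1-\delta)y)\to f(y)$ in $L^1$, and uniformly if $f$ is continuous.
\end{proof}

\subsection*{Reduction to one variable}
Fix $f\in L^1(\partial D)$ and a disc $\phi$. Put
$$
\tau=\tau_\phi,\qquad V(z)=z-\phi(\tau(z)),\qquad w_j(s)=e_j-\tphi_j(s)\phi'(s),\qquad\eta_j(s,\zeta)=\zeta\cdot w_j(s),
$$
where $\tphi_j$ now denotes the $j$-th component of $\tphi$. Since $\tphi(\tau)\cdot V=0$, we have $z=\phi(\tau)+\sum V_jw_j(\tau)$. For $u\in\mathcal A(\Delta)$ we define holomorphic functions of $s\in\Delta$ by
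$$
P_{\alpha\beta}u(s)=\Big\langle f,\ \frac{u(\tau)\,V^\alpha\,\eta(s,\zeta)^\beta}{(\zeta\cdot(z-\phi(s)))^{n+|\beta|}}\Big\rangle .
$$
Up to a positive constant depending on $\beta$, this is the coefficient of $y^\beta$ in the Taylor series of
\begin{equation}\label{taylor}
y\longmapsto T_f\big(u(\tau)V^\alpha\big)\Big(\phi(s)+\sum y_jw_j(s)\Big).
\end{equation}

For $z\in\partial D$ and $s\in\Delta$ put $Q=|\nu(z)\cdot(z-\phi(s))|$. We claim that
\begin{equation}\label{size}
1-|s|\lesssim Q,\qquad|V(z)|+|\eta(s,\nu(z))|\lesssim Q^{1/2},\qquad|\tau(z)-s|\lesssim Q .
\end{equation}
Indeed, \eqref{conv} and Hopf's lemma give $1-|s|+|z-\phi(s)|^2\lesssim Q$. This bounds $V$, which vanishes at $\phi(s)$. Let $s^*$ be a point of $\partial\Delta$ nearest to $s$. Then $\tphi(s)=s^*p(s^*)\nu(z)+O(Q^{1/2})$. This bounds $\eta$, because $\tphi(s)\cdot w_j(s)=0$. It also bounds $\tau(z)-s=\tphi(s)\cdot(z-\phi(s))+O(|z-\phi(s)|^2)$.

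For $s\in(-1,1)$ we say that \emph{condition $(C_s^\pm)$ holds} if, for some $c>0$, for all $\alpha,\beta$ and all polynomials $u$,
$$
|P_{\alpha\beta}u(s)|\le C\max_{j\le n+|\beta|+2}\ \sup_{B^\pm_c(s)}|u^{(j)}|,
$$
with $C$ independent of $u$. The next statement is the main step of the proof. It is essential that the index $2n$ in its conclusion does not depend on $f$.

\begin{Pro}\label{key}
If $(C_s^-)$ and $(C_s^+)$ hold for all $s$ in an open interval, then $\phi(\Delta)\subset Y_{2n}(f)$.
\end{Pro}

\begin{proof}
\emph{Step 1: $P=P_{\alpha\beta}$ is a differential operator.} Let $M=n+|\beta|+2$. Fix $s$ in the interval and put $\lambda(u)=Pu(s)$. By the Hahn--Banach theorem, $\lambda$ is given on polynomials by derivatives of order at most $M$ of measures on $B_c^-(s)$, and likewise on $B_c^+(s)$. So the function
$$
K(t)=\sum_{k\ge0}\lambda(\sigma^k)\,t^{-k-1},
$$
defined for large $t$, extends holomorphically to the complement of either disc, with the bound $O(1+\dist(t,B_c^\pm(s))^{-M-1})$. The union of the two discs has connected complement, and they meet only at $s$. Hence $K$ is holomorphic on $\C\setminus\{s\}$.

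For $t$ near $s$, the distance from $t$ to one of the two discs is $\gtrsim|t-s|^2$. Thus $K$ has at $s$ a pole of order at most $2M+2$. Since $\lambda(u)=\frac1{2\pi i}\oint uK\,dt$, the holomorphic functions
$$
b_j(s)=\frac1{j!}P\big[(\,\cdot-s)^j\big](s)
$$
with $j\ge2M+2$ vanish on the interval, and hence on $\Delta$. By Taylor's formula,
$$
Pu=\sum_{j<2M+2}b_j\,u^{(j)}\quad\text{on }\Delta
$$
for polynomials, and then for all $u\in\mathcal A(\Delta)$.

\emph{Step 2: if $P\neq0$, its order $l$ satisfies}
\begin{equation}\label{order}
2l<2n+|\beta|-|\alpha| .
\end{equation}
For every $k$ we have
$$
l!\,b_l(s)s^k=P\big[(\,\cdot-s)^l(\,\cdot\,)^k\big](s)
=\Big\langle f,\ \tau^k\,\frac{(\tau-s)^lV^\alpha\eta^\beta}{(\zeta\cdot(z-\phi(s)))^{n+|\beta|}}\Big\rangle .
$$
By \eqref{size}, the fraction is $O(Q^{\,l-n+(|\alpha|-|\beta|)/2})$ for $\zeta=\nu(z)$. If \eqref{order} fails, it is bounded uniformly in $z$ and $s$. Then, for $k\ge2$,
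$$
\max_{|s|=1-1/k}|b_l(s)|\lesssim\int_{\partial D}|f|\,|\tau|^k\,|\omega| .
$$
The right side tends to $0$, because $|\tau|<1$ almost everywhere. The maximum principle gives $b_l\equiv0$, a contradiction.

\emph{Step 3.} Let $g$ be a polynomial which vanishes to order $k$ at $\phi(s_0)$, $s_0\in\Delta$. Then $g$ is the finite sum $\sum_\alpha u_\alpha(\tau)V^\alpha$, where $u_\alpha=(\partial^\alpha g)\circ\phi/\alpha!$ has order at least $k-|\alpha|$ at $s_0$. By \eqref{taylor}, the function $F(s,y)=T_fg(\phi(s)+\sum y_jw_j(s))$ is a series of multiples of the terms $y^\beta P_{\alpha\beta}u_\alpha(s)$. By \eqref{order}, each nonzero term vanishes at $(s_0,0)$ to order at least
$$
|\beta|+k-|\alpha|-l>k+l-2n\ge k-2n .
$$
As $T_fg=F(\tau,V)$, we obtain \eqref{ord} at $\phi(s_0)$ with $N=2n$.
\end{proof}

\begin{Lem}\label{side}
Let $s\in(-1,1)$. Condition $(C_s^-)$ holds in each of the following cases:
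\begin{itemize}
\item[(i)] $\phi(a_0)\in Y_N(f)$ for some $N$ and some $a_0\in(-1,s)$;
\item[(ii)] $f$ is continuous and extends along a closed family whose discs satisfy $\tau(\rho_A(\phi(s)))\in B_c^-(s)$ for some fixed $c>0$;
\item[(iii)] $f$ extends along $\V_a$, where $a=\phi(-1)$.
\end{itemize}
The symmetric statements hold for $(C_s^+)$.
\end{Lem}

\begin{proof}
Write $P=P_{\alpha\beta}$ and $L=n+|\beta|$. Let $B=B^-_{1/2}(s)$, the closed disc of radius $1$ and center $s-1$. It contains every disc in $\bar\Delta$ whose rightmost point is $s$, and $-1$ is an interior point of $B$.

(i): Let $\mu(\sigma)=(\sigma-a_0)/(1-a_0\sigma)$. By \eqref{ord} and \eqref{taylor}, $P[\mu^k]$ vanishes at $a_0$ to order at least $k-N-|\beta|$. By \eqref{size} it is $O(k^L)$ on the circle $|\mu|=1-1/k$. For large $k$ we apply the maximum principle to $P[\mu^k]/\mu^{k-N-|\beta|}$ inside this circle. We get
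$$
|P[\mu^k](s)|\le C(1+k)^L|\mu(s)|^k\qquad\text{for all }k\ge0 .
$$
A polynomial $u$ has an expansion $\sum c_k\mu^k$ which converges uniformly on $\bar\Delta$. The circle $|\mu|=|\mu(s)|$ lies in $B$, and integration by parts on it gives
$$
|c_k|\,|\mu(s)|^k\le C(1+k)^{-L-2}\max_{j\le L+2}\sup_B|u^{(j)}| .
$$
Summation over $k$ gives $(C_s^-)$.

(ii): We compute $Pu(s)$ by \eqref{fubini}. Let $\sigma_v=\tau_{\psi_v}(\phi(s))$. By (L2), the inner integral is
$$
\int_{\partial\Delta}G_v(\sigma)\,H_v(\sigma)\,\frac{u(\tau(\psi_v(\sigma)))}{(\sigma-\sigma_v)^L}\,d\sigma,
$$
where $H_v\in\mathcal A(\Delta)$ does not depend on $u$. On a compact family, $H_v$ is uniformly bounded and $\sigma_v$ stays in a compact subset of $\Delta$. By Cauchy's formula, the integral is bounded by
\begin{equation}\label{res}
C\|G_v\|_{L^1}\max_{j<L}|u^{(j)}(t_v)|,\qquad t_v=\tau(\psi_v(\sigma_v)).
\end{equation}
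By assumption $t_v\in B_c^-(s)$, and it remains to integrate in $v$.

(iii): The set $\{z\in\partial D:\tau(z)\notin\operatorname{int}B\}$ is compact and does not contain $a$. By (L4) it is covered by the circles $\psi_v(\partial\Delta)$ with $v$ in a compact set $\mathcal K\subset\mathcal P$. The complement of these circles contributes $O(\sup_B|u|)$ to $Pu(s)$. For $v\in\mathcal K$ we have the bound \eqref{res}, so we only need to see that $t_v\in B$.

Now $t_v=h(s)$, where $h=\tau\circ\psi_v\circ\tau_{\psi_v}\circ\phi$ maps $\Delta$ to itself, is smooth on $\bar\Delta$ and fixes $-1$. The covectors $\tphi(-1)$ and $\tpsi_v(1)$ are both proportional to $\nu(a)$. Therefore
$$
h'(-1)=\big(\tphi(-1)\cdot\psi_v'(1)\big)\big(\tpsi_v(1)\cdot\phi'(-1)\big)=1 .
$$
By Julia's lemma, $h(s)$ lies in the closed horodisc with diameter $[-1,s]$, which is contained in $B$.
\end{proof}

\begin{Cor}\label{two}
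Let $f\in L^1(\partial D)$, and let $a,b\in\bar D$ be distinct. Assume that each of the two points either belongs to $\bigcup_NY_N(f)$ or is the vertex of a pencil along which $f$ extends. Then the disc through $a$ and $b$ is contained in $Y_{2n}(f)$.
\end{Cor}

\begin{proof}
Parametrize the disc so that $a=\phi(a_0)$ and $b=\phi(b_0)$ with $-1\le a_0<b_0\le1$. By Lemmas~\ref{mom} (i) and~\ref{side}, Proposition~\ref{key} applies on $(a_0,b_0)$.
\end{proof}

\subsection*{Smooth functions}
Since the Levi form is nondegenerate, the pull-back of $\omega$ to $E$ has no zeros. So $E$ is maximally totally real in $\C^n\times\mathbb P^{n-1}$. Consequently a holomorphic vector field $W$ on this manifold induces a complex vector field on $E\simeq\partial D$, also denoted by $W$, which has the same action on holomorphic functions. For a holomorphic form $\Omega$ of top degree and $f\in C^\infty(E)$, we have $d(f\,\iota_W\Omega)=(Wf)\Omega+f\,\mathcal L_W\Omega$ on $E$. We apply this to
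$$
Z_j=\partial/\partial z_j,\qquad X_j=(\zeta\cdot z)\,\partial/\partial\zeta_j .
$$
The form $\omega$ is a constant multiple of the contraction of $d\zeta_1\wedge\dots\wedge d\zeta_n\wedge dz_1\wedge\dots\wedge dz_n$ with $\sum\zeta_j\partial/\partial\zeta_j$. So Stokes' theorem gives
\begin{equation}\label{parts}
\langle Z_jf,R\rangle=-\langle f,\partial_{z_j}R\rangle,\qquad
\langle X_jf,R\rangle=-\big\langle f,\partial_{\zeta_j}\big((\zeta\cdot z)R\big)\big\rangle .
\end{equation}

\begin{Pro}\label{smooth}
If $f\in C^\infty(\partial D)$ and $Y_{2n}(f)$ contains a disc $A$, then $f$ extends to $D$.
\end{Pro}

\begin{proof}
The kernel of $m^f_{\alpha,\beta}(x)$ depends on $z$ and $x$ only through $z-x$. So \eqref{parts} gives
$$
m^{Z^\gamma f}_{\alpha,\beta}=\partial^\gamma m^f_{\alpha,\beta}
$$
for every multi-index $\gamma$. By \eqref{rec}, it follows that $A\subset Y_{2n+|\gamma|}(Z^\gamma f)$. Corollary~\ref{two}, applied to $Z^\gamma f$ and two points of $A$, improves this to $A\subset Y_{2n}(Z^\gamma f)$. Thus, for $|\alpha|>|\beta|+2n$, all the derivatives of the holomorphic function $m^f_{\alpha,\beta}$ vanish on $A$. Hence $Y_{2n}(f)=D$, and Lemma~\ref{mom} (ii) applies.
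\end{proof}

By Corollary~\ref{two} and Proposition~\ref{smooth}, any two points of $\bar D$ are testing for $C^\infty$. To see that a single point $a$ is not, consider
\begin{equation}\label{ex}
f_i=\frac{g\,\nu_i}{\nu\cdot U},\qquad i=1,\dots,n,
\end{equation}
with $U(z)=z-a$. If $a\in D$ we take $g=z_1-a_1$. If $a\in\partial D$ we take $g=\exp\big(-(\nu(a)\cdot(a-z))^{-1/2}\big)$, which is smooth on $\bar D$ and flat at $a$. By \eqref{conv}, $f_i\in C^\infty(\partial D)$. Along a disc $\psi$ of $\V_a$ it extends as $(g\circ\psi)\tpsi_i/(\tpsi\cdot(\psi-a))$; by (L2), the only zero of the denominator is cancelled by $g\circ\psi$. If all the $f_i$ were CR, then $z\mapsto[\nu(z)]$ would be a CR map where $g\ne0$, and the Levi form would vanish there. So some $f_i$ does not extend to $D$. \qed

\section{Proof of Theorem~\ref{main} (ii)}

We call a subset of $D$ \emph{totally geodesic} if it contains the disc through any two of its points. Retracts are closed, totally geodesic analytic sets. We need a converse, with regularity up to the boundary.

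\begin{Pro}\label{ret}
Let $Y\subset D$ be a closed, totally geodesic analytic set with more than one point. Then $Y$ is a complex submanifold, and $\bar Y=\Psi_a(I_a\cap T_aY)$ for all $a\in Y$. Moreover there is a holomorphic retraction of $D$ onto $Y$ which extends smoothly to $\bar D$.
\end{Pro}

\begin{proof}
\emph{Step 1: $Y$ is a manifold.} Let $a$ be a regular point of $Y$ and $k=\dim_aY\ge1$. The set $\Psi_a^{-1}(Y)$ is a union of linear discs $\Delta v$ with $v\in\partial I_a\cap T_aY$. By invariance of domain it contains a neighborhood of $0$ in $T_aY$. Hence $\bar Y=\Psi_a(I_a\cap T_aY)$. In particular $\bar Y$ is a smooth $2k$-manifold with boundary $\partial Y=\bar Y\cap\partial D$. Its tangent spaces are complex, because regular points are dense. So $Y$ is a complex submanifold, and the argument applies at every $a\in Y$. It follows that a disc lies in $Y$ as soon as it is tangent to $Y$, or joins a point of $Y$ to another point of $\bar Y$.

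\emph{Step 2: the lifts of the discs in $Y$ form a complex manifold.} Let $\M$ be the manifold of pairs $m=(\phi,\lambda\tphi)$, where $\phi$ is a parametrized disc in $Y$ and $\lambda>0$. Its real dimension is $4k$. A tangent vector at $m$ gives a holomorphic map $\dot m=(\dot\phi,\dot\zeta):\bar\Delta\to\C^n\times\C^n$. Let $\mathcal T(m,\sigma)$ be the complex span of the values $\dot m(\sigma)$ of all these maps.

We first show that $m\mapsto m(\sigma_0)$ is an immersion for $\sigma_0\in\Delta$. The argument is classical; compare \cite[Section 2]{ST05}. Differentiating the boundary conditions, we find on $\partial\Delta$
$$
\Re\big(\sigma^{-1}\dot\zeta\cdot\dot\phi\big)=\tfrac12\lambda p\operatorname{Hess}r(\dot\phi,\dot\phi)\ge0 .
$$
If $\dot m(\sigma_0)=0$, the function $\dot\zeta\cdot\dot\phi/((\sigma-\sigma_0)(1-\bar\sigma_0\sigma))$ is holomorphic, has nonnegative real part, and vanishes at $\sigma_0$. So it is zero. Thus $\dot\phi\equiv0$, and then $\dot\lambda=0$.

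Next let $|\sigma|=1$ and $y=\phi(\sigma)$. By Step 1, the map $\phi\mapsto\phi(\sigma)$ is a submersion onto $\partial Y$. So $\mathcal T(m,\sigma)$ is spanned by $(0,\nu(y))$ and the vectors $(Xz,\lambda\sigma p\,X\nu)$ with $X\in\C\otimes T_y\partial Y$. Its projection on the first factor is $T_y\bar Y$. The kernel of this projection is spanned by $\nu$ and the covectors $\bar L\nu$ with $L\in T_y^{1,0}\partial Y$.

Suppose that $c\nu+\bar L\nu$ annihilates $T_y\bar Y$. Pairing it with $Lz$ gives the Levi form at $L$, so $L=0$. Pairing it with $\phi'(\sigma)$ then gives $c=0$. Hence the kernel has dimension $k$ and restricts isomorphically onto $T_y^*\bar Y$. In particular $\dim\mathcal T(m,\sigma)=2k$ for $|\sigma|=1$.

The minors of order $2k+1$ formed from the maps $\dot m$ are holomorphic in $\sigma$ and vanish on $\partial\Delta$. So $\dim\mathcal T(m,\sigma)\le2k$ for $\sigma\in\Delta$. For such $\sigma$ the values $\dot m(\sigma)$ fill a real space of dimension $4k$, which must therefore be $\mathcal T(m,\sigma)$. Thus the immersion $m\mapsto m(0)$ has complex tangent spaces, and it makes $\M$ a complex manifold of dimension $2k$.

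\emph{Step 3: a splitting along $\bar Y$.} Restricting $\lambda\tphi(0)$ to $T_{\phi(0)}Y$ defines a holomorphic map $\M\to T^*Y\setminus0$. It is bijective. Indeed, let $\xi\in T_y^*Y$ be nonzero. If $\xi$ comes from $(\phi,\lambda\tphi)$, then by \eqref{schwarz} $\lambda$ is the maximum of $\Re\xi$ on the smooth sphere $\partial I_y\cap T_yY$, and $\phi'(0)$ is the only maximum point. Conversely, if $\phi'(0)$ is a maximum point, then $\Re\xi$ and $\Re\tphi(0)$ support this sphere at the same point, so they are positively proportional on $T_yY$.

The inverse map is therefore holomorphic. It gives a holomorphic map $T^*Y\setminus0\to Y\times\C^n$ which is positively homogeneous of degree one on the fibers, and hence linear on them. Its image, with the zero section added, is a holomorphic subbundle $\W\subset Y\times\C^n$ of rank $k$. The fiber $\W_y$ restricts isomorphically onto $T_y^*Y$. A reparametrization multiplies the dual map by a scalar function, so
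\begin{equation}\label{W}
\tphi(\sigma)\in\W_{\phi(\sigma)}\qquad\text{for every disc $\phi$ in $Y$.}
\end{equation}
For $\sigma\in\Delta$, it follows that $\mathcal T(m,\sigma)$ is the tangent space of $\W$ at $m(\sigma)$, and that $\W_{\phi(\sigma)}$ is the kernel of its first projection. Both $\mathcal T$ and this projection have constant rank on $\M\times\bar\Delta$. Using $\Psi_a$ as a coordinate system near $\partial Y$, we see that $\W$ extends smoothly to $\bar Y$, and \eqref{W} holds on $\bar\Delta$. By Step 2, the annihilator $\W_y^\perp$ is a complement of $T_y\bar Y$ in $\C^n$ at boundary points too.

\emph{Step 4: the retraction.} Let
$$
\mathcal N=\{(y,z)\in\bar Y\times\C^n:\ z-y\in\W_y^\perp\},\qquad\pi(y,z)=z .
$$
This is a manifold with boundary, and over $Y$ it is complex of dimension $n$. Let $(y,z)\in\pi^{-1}(\bar D)$. By \eqref{W}, $\rho_A(z)=y$ for every disc $A\subset Y$ with $y\in\bar A$. In particular $z=y$ if $y\in\partial Y$.

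The map $\pi$ is injective on $\pi^{-1}(\bar D)$. Indeed, let $(y,z)$ and $(y',z)$ belong to this set. If $y,y'\in\partial Y$, then $y=z=y'$. Otherwise there is a disc $A\subset Y$ with $y,y'\in\bar A$, and $y=\rho_A(z)=y'$.

The differential of $\pi$ is invertible on $\pi^{-1}(\bar D)$. If $z=y$, this follows from $T_y\bar Y\oplus\W_y^\perp=\C^n$. Otherwise $y\in Y$. A nonzero vector of the kernel is then a multiple of $(\phi'(0),0)$, for a disc $\phi$ in $Y$ with $\phi(0)=y$. This vector is tangent to the part of $\mathcal N$ over $\phi(\Delta)$, on which $\tphi(\sigma)\cdot(\phi(\sigma)-z)=0$. So $\tphi\cdot(\phi-z)$ has a double zero at $0$, contrary to (L2).

The set $\pi(\mathcal N)\cap D$ is therefore open. It is closed in $D$, because $\pi^{-1}(\bar D)$ is compact. So $\pi:\pi^{-1}(\bar D)\to\bar D$ is a homeomorphism. Its inverse $z\mapsto(\rho(z),z)$ is smooth on $\bar D$ and holomorphic in $D$, by the inverse function theorem. The map $\rho$ is the required retraction.
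\end{proof}

We can now prove (ii). Assume that $S$ is not contained in the closure of a proper retract; then it has more than one point. Let $f\in L^1(\partial D)$ extend along $\V_a$ for all $a\in S$, and put $Y=Y_{2n}(f)$. By Corollary~\ref{two}, $Y$ is totally geodesic and contains the disc through any two points of $S$. So $S\subset\bar Y$, and $Y$ is a retract by Proposition~\ref{ret}. Hence $Y=D$, and $f$ extends to $D$ by Lemma~\ref{mom} (ii).

Conversely, let $S\subset\bar Y$ with $Y$ a proper retract, and let $k\ge1$. If $Y$ is a point, we replace it by a disc through it. Take $\rho$ from Proposition~\ref{ret} and put $U(z)=z-\rho(z)$. The zero set of $U$ in $\bar D$ is $\bar Y$, and $\Re\nu\cdot U\gtrsim|U|^2$ on $\partial D$ by \eqref{conv}. Choose a component $U_l\not\equiv0$. Define $f_i$ by \eqref{ex} with $g=U_l^{2k+4}$, and by $f_i=0$ on $\partial Y$. Off $\partial Y$, its derivatives of order at most $k$ are $O(|U|^2)$. So $f_i\in C^k(\partial D)$. As before, some $f_i$ is not CR, and does not extend to $D$.

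It remains to see that $f_i$ extends along every disc $\psi$ whose closure meets $\bar Y$. Assume first that $\psi(0)\in Y$. If $\psi$ lies in $Y$, then $f_i\circ\psi=0$. If not, $\psi(\partial\Delta)$ does not meet $\bar Y$. The holomorphic function $q=\sigma^{-1}\tpsi\cdot(U\circ\psi)$ then has positive real part on $\partial\Delta$, and so has no zeros in $\bar\Delta$. Thus $\sigma^{-1}(g\circ\psi)\tpsi_i/q$ is a holomorphic extension of $f_i\circ\psi$. Finally, if $\psi(1)\in\partial Y$, take points $a_j\in Y$ with $a_j\to\psi(1)$. By (L3), the discs joining $\psi(0)$ to $a_j$ converge to $\psi$ uniformly on $\bar\Delta$. As $f_i$ is continuous, it extends along $\psi$ too. \qed

\section{Proof of Theorem~\ref{main} (iii)}

Let $\mathcal R$ be the linear span of the kernels $g(z)\zeta^\beta(\zeta\cdot(z-a))^{-n-|\beta|}$, where $g$ is holomorphic in $D$, smooth on $\bar D$ and flat at $a$. By \eqref{conv} these kernels are smooth on $E$ and flat at $a$. They satisfy the Cauchy--Riemann equations at the other points of $E$, so \eqref{parts} applies to them. Put
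$$
\mathcal F=\{f\in C^\infty(\partial D):\ \langle f,R\rangle=0\text{ for all }R\in\mathcal R\}.
$$
By (L2), $R(\psi,\tpsi)\in\mathcal A(\Delta)$ for $R\in\mathcal R$ and every disc $\psi$ of $\V_a$. So \eqref{fubini} shows that $\mathcal F$ contains the smooth functions which extend along $\V_a$. The two operations on $R$ in \eqref{parts} preserve $\mathcal R$. Hence $\mathcal F$ is stable under all the $Z_j$ and $X_j$.

We claim that
\begin{equation}\label{zero}
X_jf(a)=0\qquad\text{for all }f\in\mathcal F .
\end{equation}
By \eqref{vol}, $d\mu=(\nu\cdot z)^{-1}(\nu\cdot(z-a))^{1-n}\omega$ is a finite measure on $\partial D$. For $g$ as above, \eqref{parts} gives
$$
\int(X_jf)\,g\,d\mu=(n-1)\big\langle f,\ (z_j-a_j)\,g\,(\zeta\cdot(z-a))^{-n}\big\rangle=0 .
$$
On the other hand, $\xi^{-1}\eta^{1-n}=(n-1)\int_0^1t^{n-2}((1-t)\xi+t\eta)^{-n}dt$ for $\xi,\eta$ in the right half-plane. With the Cauchy--Leray formula, this gives
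$$
\int g\,d\mu=(n-1)\int_0^1t^{n-2}g(ta)\,dt .
$$
(We first replace $a$ by $(1-\epsilon)a$, and then let $\epsilon\to0$, using \eqref{vol}.)

Take $g=g_\delta=\Gamma(\nu(a)\cdot(a-z)/\delta)$, where $\Gamma(w)=\exp(-w^{1/2}-w^{-1/2})$. As $\delta\to0$,
$$
\frac1\delta\int g_\delta\,d\mu\longrightarrow\frac{n-1}{\nu(a)\cdot a}\int_0^\infty\Gamma(t)\,dt\neq0 .
$$
Moreover $|g_\delta|\lesssim(1+\varrho(a,z)/\delta)^{-2}$. By \eqref{vol}, the measures $\delta^{-1}g_\delta\,d\mu$ have bounded total variation and concentrate at $a$. So they converge to a nonzero multiple of the point mass at $a$, and \eqref{zero} follows.

Since $\nu\cdot z\ne0$, the fields $X_j$ span the tangent spaces of the fibers $\mathbb P^{n-1}$ along $E$. So on $\partial D$ they span $T^{0,1}\partial D$, and together with the $Z_j$ they span $\C\otimes T\partial D$. If $W$ is one of these $2n$ fields, then $[W,X_j]$ is tangent to the fibers, and is therefore a smooth combination of $X_1,\dots,X_n$. We have $WX_jf=X_j(Wf)+[W,X_j]f$, with $Wf\in\mathcal F$. Starting from \eqref{zero}, induction on $k$ shows that all the $X_jf$, $f\in\mathcal F$, vanish to order $k$ at $a$, for every $k$. \qed

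\section{Proof of Theorem~\ref{fam}}

If \eqref{sep} holds, then $\phi(\Delta)\subset Y_{2n}(f)$ by Lemma~\ref{side} (ii) and Proposition~\ref{key}. So $f$ extends to $D$ by Proposition~\ref{smooth}.

It remains to verify \eqref{sep} near a pair of pencils. The function
$$
H(A,\phi,s)=\tau_\phi(\rho_A(\phi(s)))-s
$$
is smooth in all its arguments, by (L2) and (L3). Let $A=\psi(\Delta)$, $x=\phi(s)$ and $y=\rho_A(x)=\psi(\sigma)$. Since $\tpsi(\sigma)\cdot(y-x)=0$, we have
$$
H=(\tphi(s)-\tpsi(\sigma))\cdot(y-x)+O(|y-x|^2).
$$
Therefore, locally uniformly in $\phi$ and $s$,
\begin{equation}\label{quad}
H=O\big(\dist(A,\phi(\Delta))^2\big),
\end{equation}
where the distance refers to a Riemannian metric on $\mathcal G$.

Now let $a=\phi(0)$ and $b=\phi(b_0)$ with $0<b_0<1$. Let $A_o=\phi(\Delta)$, and let $s$ range over a compact subinterval of $(0,b_0)$. We use $\tau$ and $V$ as in Section 2. If $z\in\bar D$ and $\sigma$ is a point of $\partial\Delta$ nearest to $\tau(z)$, then \eqref{conv} gives
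$$
|V(z)|^2\lesssim|z-\phi(\sigma)|^2\lesssim|\tphi(\sigma)\cdot(\phi(\sigma)-z)|\lesssim|\sigma-\tau(z)|=1-|\tau(z)| .
$$
So $\log|\tau|+\kappa|V|^2\le0$ on $\bar D$ for some $\kappa>0$. Let $A\in\V_a$ and $g=\rho_A\circ\phi$, so that $g(0)=a$. By the maximum principle,
$$
\log|\tau(g(\sigma))/\sigma|+\kappa|V(g(\sigma))|^2\le0\quad\text{on }\Delta .
$$
At $\sigma=s$ this says that $|s+H|\le s\,e^{-\kappa|V(y)|^2}$. Squaring, we get
$$
-\Re H\gtrsim|H|^2+|V(y)|^2\gtrsim|y-x|^2\gtrsim\dist(A,A_o)^2 .
$$
The last inequality holds because $y\in A$, $x\in A_o\setminus\{a\}$, and $\Psi_a$ is a diffeomorphism off $0$. Thus $\Re H$ is negative on $\V_a\setminus\{A_o\}$ and has a nondegenerate maximum at $A_o$. Exchanging $a$ and $b$ by a real automorphism of $\Delta$, we see that $\Re H$ is positive on $\V_b\setminus\{A_o\}$ and has a nondegenerate minimum at $A_o$.

The two pencils meet transversally at $A_o$. Indeed, the map $A\mapsto\rho_A(b)-b$ vanishes on $\V_b$, while on $\V_a$ its norm is $\gtrsim\dist(A,A_o)$. So, if $\V^-$ and $\V^+$ are $C^2$-close to $\V_a$ and $\V_b$, they have a common disc $A_1=\phi_1(\Delta)$, with $\phi_1$ close to $\phi$. The restrictions of $H(\cdot,\phi_1,s)$ to $\V^\pm$ are $C^2$-close to those just considered, and they vanish to second order at $A_1$ by \eqref{quad}. Hence, on $\V^\pm$,
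$$
\pm\Re H\gtrsim\dist(A,A_1)^2\gtrsim|H|\ge\tfrac12|H|^2 .
$$
This is \eqref{sep} for $\phi_1$. \qed

\end{document}
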